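\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Baire}{\om^\om}
\newcommand{\R}{\mathbb{R}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\fr}{{}^{\frown}}
\newcommand{\linf}{\ell_\infty}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}

\title[Essentially $K_\sigma$ equivalence relations]{Essentially $K_\sigma$ equivalence relations:\\ Borel reducibility to $\linf$ is $\bSig^1_2$-complete}
\author{Claude}
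\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosendal proved that an equivalence relation is Borel reducible to a $K_\sigma$ equivalence relation exactly when it is Borel reducible to $\linf$. We show that this property is $\bSig^1_2$-complete, already for $F_\sigma$ equivalence relations. Hence no countable family of Borel obstructions characterizes it. The property is also not effective: some lightface $\Sigma^0_2$ equivalence relation has a Borel reduction to $\linf$ but no hyperarithmetical one. Completeness persists for every Borel target between $\linf$ and the product of $\linf^\om$ with an orbit equivalence relation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
In \cite{HKL}, Harrington, Kechris and Louveau proved that a smooth $\Delta^1_1$ equivalence relation has a $\Delta^1_1$ reduction to equality. Smoothness is therefore a $\bPi^1_1$ property of Borel codes, although its definition is $\bSig^1_2$. Louveau's work on product spaces \cite{Lou} gives the same conclusion for the property of being potentially in a given Borel class. For any fixed target $F$, one is thus led to two problems. Can a Borel reduction of a $\Delta^1_1$ equivalence relation to $F$ always be replaced by a $\Delta^1_1$ one? How complex is the class of relations reducible to $F$?

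Dougherty, Jackson and Kechris \cite{DJK} raised the effectivity problem for hyperfiniteness. Adams and Kechris \cite{AK} proved that Borel reducibility is $\bSig^1_2$-complete as a binary relation, by coding uniformization problems into specially built equivalence relations. Later, $\bSig^1_2$-completeness was used to rule out dichotomy theorems for finite Borel chromatic numbers \cite{TV} and for invariant uniformization \cite{KW}. For hyperfiniteness, Frisch, Shinko and Vidny\'anszky \cite{FSV} obtained $\bSig^1_2$-completeness assuming a negative answer to the increasing union problem.

We consider these problems for another standard target, the relation $\linf$ of bounded difference on $\R^\om$. Rosendal \cite{Ros} showed that $\linf$ is bireducible with a universal $K_\sigma$ equivalence relation, and also with Lipschitz isomorphism of compact metric spaces. The relations Borel reducible to $\linf$ are accordingly called \emph{essentially $K_\sigma$}. They are all potentially $F_\sigma$. If the converse held, Louveau's theorem would make their class $\bPi^1_1$. However, Wang \cite{Wang} recently showed that the $F_\sigma$ equivalence relations have no Borel upper bound, so the converse fails. This leaves the problem of characterizing the essentially $K_\sigma$ relations in some other way. To our knowledge, neither effectivity nor complexity has been determined for this class.

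In this article we settle both problems. Being essentially $K_\sigma$ is $\bSig^1_2$-complete, even among $F_\sigma$ equivalence relations (Theorem \ref{thm:complete}), so the relations that fail it have no countable basis (Corollary \ref{cor:basis}). Effectivity fails as badly as it can: any prescribed $\Delta^1_2$ real may be needed to reduce a $\Sigma^0_2$ equivalence relation to $\linf$ (Theorem \ref{thm:effective}). Our relations have uncountable classes, and we do not settle the corresponding problems for hyperfiniteness.

The main ingredient is an $F_\sigma$ subgroup $H_S$ of a fixed Polish group, assigned to a tree $S$. It is generated by countably many families, each indexed by $\Baire$. A branch of $S$ tells us how to cut these families into pieces whose finite sums are closed, and this yields a reduction of the coset relation to $\linf$. Conversely, by Baire category, any reduction is bounded on an open piece of each family. We arrange that these open pieces determine a pointwise upper bound for a branch of $S$. Applying the construction to a family of trees, we then finish by the method of Adams and Kechris.

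\subsection{Preliminaries}
Our references for classical and effective descriptive set theory are \cite{Kec} and \cite{Mos}.

For $s\in\om^{<\om}$, let $|s|$ be its length, $\|s\|$ the number of its nonzero entries, and $[s]$ the set of its extensions in $\Baire$. Sequences are compared pointwise. For a tree $S$, the set of its branches is $[S]$. We call $S$ \emph{tall} if it contains strings of every length. A \emph{selector} for a tree $T$ on $\om\times\om$ is a total function $z\colon\Baire\to\Baire$ such that $(y,z(y))\in[T]$ for all $y$.

A \emph{homomorphism} from $E$ to $F$ is a map $f$ such that $xEx'$ implies $f(x)Ff(x')$. It is a \emph{reduction} if the converse also holds. We write $E\leq_BF$ if there is a Borel reduction. The relation $\linf$ on $\R^\om$ is given by
\[x\mathrel{\linf}x'\iff\sup_n|x(n)-x'(n)|<\infty,\]
and $\linf^\om$ is its countable power. The relation $E_1$ is eventual equality on $(2^\om)^\om$.

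\begin{fact}[Kechris--Louveau \cite{KL}]\label{fact:KL}
If $F$ is the orbit equivalence relation of a Borel action of a Polish group, then $E_1\not\leq_BF$.
\end{fact}

\begin{fact}[{\cite[16.1]{Kec}, \cite[Section 4F]{Mos}}]\label{fact:category}
Let $X,Y$ be computable Polish spaces and let $A\subseteq Y\times X$ be $\Delta^1_1(p)$. Then the relation ``$A_y$ is comeager in the $n$-th basic open set'' is $\Delta^1_1(p)$ in $(y,n)$. In particular, it is Borel whenever $A$ is Borel.
\end{fact}

\section{Describing subgroups by trees}

\subsection{The ambient group}
A \emph{node} is a pair $(k,s)\in\om\times\om^{<\om}$, and its length is $|s|$. A \emph{point} is a pair $(k,a)\in\om\times\Baire$, and its initial segments are the nodes $(k,a\upto d)$.

Let $V$ be the vector space over the two-element field whose basis consists of all nodes and one further symbol $*$. We identify a finite set of basis vectors with its sum. Give $V$ the discrete topology and put
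\[G=V^\om,\qquad K=\{0,*\}^\om.\]
Then $G$ is a computable abelian Polish group, computably homeomorphic to $\Baire$, and $x+x=0$ for all $x\in G$. Its basic open sets are obtained by fixing finitely many initial coordinates. We identify the compact subgroup $K$ with $2^\om$.

Fix a computable partition of $\om$ into infinite sets $I_0,I_1,\dots$, and enumerate the basis of $V$ computably as $e_0=*,e_1,e_2,\dots$. Define $Z_n=\prod_dZ_{n,d}$, where
\[
Z_{n,d}=\begin{cases}
\operatorname{span}\{e_0,\dots,e_n\}&\text{if }d<n,\\
\{0,*\}&\text{if }d\geq n\text{ and }d\in I_0\cup\dots\cup I_n,\\
\{0\}&\text{otherwise.}
\end{cases}
\]
These are increasing, computably compact subgroups of $G$. Their union $Z$ contains all finitely supported elements of $G$, and each element of $Z$ eventually takes its values in $\{0,*\}$. The group $D=Z\cap K$ consists of the elements of $K$ whose support meets only finitely many $I_n$. Thus the coset relation $K/D$ is a copy of $E_1$. We need the following standard property of $E_1$.

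\begin{obs}\label{obs:E1}
If $C\subseteq K$ is comeager, there is a continuous reduction of $E_1$ to $K/D$ with range in $C$.
\end{obs}

\begin{proof}
Let $C\supseteq\bigcap_mU_m$, with each $U_m$ dense open. We go through the coordinates in order, either fixing their values or declaring them free. At stage $m$, fix enough further coordinates to enter $U_m$ under each assignment to the finitely many free coordinates so far. Then fix zeros until we reach a coordinate in $I_{n(m)}$, and declare it free. Here $n(m)$ takes every value infinitely often. The elements of $K$ with the fixed values all lie in $C$. Each $I_n$ contains infinitely many free coordinates, so $K/D$ restricted to these elements is a copy of $E_1$.
\end{proof}

\subsection{Blocks}
We now specify the cancellations that a tree imposes on nodes.

\begin{definition}
An \emph{instruction} is a tuple $\iota=(s_0,\dots,s_{r-1};w)$, where $r\geq1$, the strings $s_k\in\om^{<\om}$ have a common length, and $w\in2^{<\om}$. Fix a computable bijection $\iota\mapsto\code{\iota}$ from the instructions onto $\om\setminus\{0\}$. The \emph{blocks} of $\iota$ are the sets
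\[\beta(\iota,i)=\{(k,\,s_k\fr\code{\iota}\fr0^i):k<r\}\qquad(i<|w|).\]
The \emph{head} of a block is its member with $k=0$.

Given a tree $S$ on $\om$, we call $\iota$ and its blocks \emph{$S$-active} if there is no $t\in S$ of length $r$ such that $t(k)\leq\|s_k\|$ for all $k<r$.
\end{definition}

The last nonzero entry of a node in $\beta(\iota,i)$ determines $\iota$, and the number of zeros after it is $i$. Hence distinct blocks are disjoint. Whether $\iota$ is $S$-active is decided by finitely many questions to $S$.

\begin{definition}
Let $v_S$ be the linear map from the span of the nodes to $V$ defined as follows. If $q$ is the head of an $S$-active block $\beta=\beta(\iota,i)$, where $\iota=(s_0,\dots,s_{r-1};w)$, then
\[v_S(q)=w(i)\cdot{*}+\sum_{q'\in\beta\setminus\{q\}}q'.\]
Every other node is fixed by $v_S$.
\end{definition}

For an $S$-active block we thus have
\begin{equation}\label{eq:block}
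v_S(\beta(\iota,i))=w(i)\cdot{*}.
\end{equation}
A set containing no whole active block behaves differently. For $v\in V$, let $W(v)$ be the finite set of nodes that occur in $v$ or share a block with a node occurring in $v$.

\begin{obs}\label{obs:visible}
If a finite set $Q$ of nodes includes no $S$-active block, then $Q\subseteq W(v_S(Q))$. In particular, if also $v_S(Q)\in\{0,*\}$, then $Q=\emptyset$.
\end{obs}

\begin{proof}
A node of $Q$ lying in no active block occurs in $v_S(Q)$. Suppose that $Q$ meets an active block $\beta$. The set of members of $\beta$ occurring in $v_S(Q)$ is $\beta\setminus Q$ if the head of $\beta$ is in $Q$, and is $\beta\cap Q$ otherwise. Both sets are nonempty.
\end{proof}

\begin{definition}
For a point $(k,a)$, define $u_S(k,a)\in G$ by
\[u_S(k,a)(d)=v_S(k,a\upto d).\]
For a finite set $P$ of points, let $u_S(P)$ be the sum of the images of its members. Define
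\[H_S=\{u_S(P):P\text{ is a finite set of points}\}+Z.\]
\end{definition}

The map $(S,k,a)\mapsto u_S(k,a)$ is computable. Since $u_S(P)+u_S(P')=u_S(P\triangle P')$, the set $H_S$ is a subgroup of $G$.

If $P$ is a finite set of points, or of nodes of a common length at least $d$, let $P\upto d$ be the set of nodes of length $d$ with an odd number of extensions in $P$. Then $(P\upto d)\upto e=P\upto e$ for $e\leq d$. For a set of points, $u_S(P)(d)=v_S(P\upto d)$.

\subsection{Technical lemmata}
For $t\in\om^{<\om}$ and $n\in\om$, let $L(t,n)$ be the set of points $(k,a)$ such that $k<|t|$ and the first $t(k)$ nonzero entries of $a$ are at most $n$. If $a$ has fewer nonzero entries, the bound applies to all of them. This is a closed set. Call its initial segments \emph{$(t,n)$-nodes}; being a $(t,n)$-node is decidable. Put
\begin{align*}
A_S(t,n)&=\{u_S(P):P\subseteq L(t,n)\text{ and }|P|\leq2^n\},\\
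B_S(t,n)&=A_S(t,n)+Z_n.
\end{align*}
Only finitely many blocks belong to instructions with code at most $n$. Choose, computably in $n$, a number $d_n$ greater than the lengths of their nodes.

\begin{lemma}\label{lem:noblock}
If $t\in S$ and $d\geq d_n$, then no $S$-active block consists of $(t,n)$-nodes of length $d$.
\end{lemma}

\begin{proof}
Suppose that an active block of $\iota=(s_0,\dots,s_{r-1};w)$ consists of $(t,n)$-nodes. Then $r\leq|t|$ and $t\upto r\in S$. As $\iota$ is active, $t(k)>\|s_k\|$ for some $k<r$. Hence $\code{\iota}$ is among the first $t(k)$ nonzero entries of the $k$-th member of the block. So $\code{\iota}\leq n$, and the nodes of the block have length less than $d_n$.
\end{proof}

\begin{lemma}\label{lem:closed}
The relation ``$t\in S$ and $h\in B_S(t,n)$'' is $\Pi^0_1$ in $(S,t,n,h)$. In particular, $B_S(t,n)$ is closed whenever $t\in S$.
\end{lemma}

\begin{proof}
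Existential quantification over the computably compact set $Z_n$ preserves $\Pi^0_1$ relations. It therefore suffices to treat $A_S(t,n)$.

Let $t\in S$. A \emph{$d$-approximation} of $h$ is a set $Q$ of at most $2^n$ many $(t,n)$-nodes of length $d$ such that $v_S(Q\upto e)=h(e)$ for all $e\leq d$. If $d\geq d_n$, every $d$-approximation is a subset of $W(h(d))$, by Lemma \ref{lem:noblock} and Observation \ref{obs:visible}. So there are finitely many of them, and their existence is decidable from $S$ and $h$. It remains to show that
\[h\in A_S(t,n)\iff h\text{ has a $d$-approximation for every }d\geq d_n.\]

If $h=u_S(P)$ witnesses the left side, then $P\upto d$ is a $d$-approximation. For the converse, note that $Q\upto d$ is a $d$-approximation whenever $Q$ is a $(d+1)$-approximation. K\"onig's lemma gives approximations $(Q_d)_{d\geq d_n}$ with $Q_{d+1}\upto d=Q_d$. Every node of $Q_d$ has an extension in $Q_{d+1}$, so $|Q_d|$ is nondecreasing, and hence eventually constant. From then on, restriction is a bijection from $Q_{d+1}$ to $Q_d$. Thus there is a set $P$ of at most $2^n$ points whose initial segments of length $d$ are distinct and form $Q_d$ for all large $d$. Since $L(t,n)$ is closed, $P\subseteq L(t,n)$. Finally, for each $e$ and all large $d$,
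\[u_S(P)(e)=v_S(Q_d\upto e)=h(e).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:Fsigma}
If $S$ is tall, then $H_S=\bigcup_{t\in S}\bigcup_nB_S(t,n)$ and $H_S\cap K=D$.
\end{lemma}

\begin{proof}
Let $P$ be a finite set of points. Choose $t\in S$ with $|t|>k$ for all $(k,a)\in P$. Then $P\subseteq L(t,n)$ for all large $n$. This proves the first assertion.

Suppose that $u_S(P)+\zeta\in K$, where $\zeta\in Z$. For all large $d$ we have $v_S(P\upto d)\in\{0,*\}$, and $P\upto d$ includes no active block by Lemma \ref{lem:noblock}. By Observation \ref{obs:visible}, $P\upto d$ is empty for all large $d$. Hence $P=\emptyset$, and the given element is in $Z\cap K=D$.
\end{proof}

\section{Branches and reductions}

For a tree $T$ on $\om\times\om$ and $y\in\Baire$, put
\[T_y=\{t:(y\upto|t|,t)\in T\}\cup\{\emptyset\}\cup\{\langle m\rangle\fr0^i:i\leq m<\om\}.\]
The added strings make $T_y$ tall and create no new branches. Thus $z\in[T_y]$ if and only if $(y,z)\in[T]$.

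\begin{definition}
The equivalence relation $E_T$ on $\Baire\times G$ is given by
\[(y,x)\mathrel{E_T}(y',x')\iff y=y'\text{ and }x+x'\in H_{T_y}.\]
\end{definition}

By Lemmas \ref{lem:closed} and \ref{lem:Fsigma}, $E_T$ is $\Sigma^0_2(T)$, uniformly in $T$. In this section we translate between selectors for $T$ and reductions of $E_T$.

\subsection{From a branch to a reduction}
The next argument adapts the usual reduction of $K_\sigma$ equivalence relations to $\linf$ from \cite{Ros}.

\begin{prop}\label{prop:positive}
For each $T$ there is a Borel map $\Phi\colon\Baire\times\Baire\times G\to\R^\om$ such that, for every selector $z$ for $T$, the map $(y,x)\mapsto\Phi(y,z(y),x)$ reduces $E_T$ to $\linf$.
\end{prop}

\begin{proof}
For $y,b\in\Baire$, write $B_n=B_{T_y}(b\upto n,n)$. These sets increase with $n$,\[0\in B_0,\qquad B_n+B_n\subseteq B_{n+1},\qquad\text{and}\qquad\bigcup_nB_n=H_{T_y}.\]
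If $b\in[T_y]$, they are all closed by Lemma \ref{lem:closed}.

For $N\in\om$, basic open $U\subseteq G$ and $s\in\om^{<\om}$, define
\begin{align*}
\varphi_{U,N}(y,b,x)&=\min\bigl(\{N\}\cup\{n:x\in U+B_n\}\bigr),\\
\psi_{s,N}(y,b,x)&=N\cdot\mathbf{1}_{[s]}(y).
\end{align*}
Let $\Phi$ list these countably many functions. For fixed $t$ and $n$, the condition $x\in U+B_{T_y}(t,n)$ is a union of conditions $x+u_{T_y}(P)+\zeta\in U$, each open in $(y,x)$. Hence $\Phi$ is Borel.

If $y\neq y'$, the coordinates $\psi_{s,N}$ have unbounded differences. Now fix $y$ and $b=z(y)$, and omit them from the notation. If $x+x'\in B_m$, then $x\in U+B_n$ implies $x'\in U+B_{n+m+1}$, and symmetrically. Therefore
\[|\varphi_{U,N}(x)-\varphi_{U,N}(x')|\leq m+1\quad\text{for all }U,N.\]
If $x+x'\notin H_{T_y}$, then for each $N$ some basic neighborhood $U$ of $x$ misses the closed set $x'+B_N$. For this $U$ we have $\varphi_{U,N}(x)=0$ and $\varphi_{U,N}(x')=N$.
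\end{proof}

\subsection{From a reduction to a branch}
In order to handle products, we prove a statement about all homomorphisms.

\begin{prop}\label{prop:negative}
Let $f$ be a Borel homomorphism from $E_T$ to $\linf$. There is a Borel map $y\mapsto g_y\in\Baire$ such that, for every $y$, at least one of the following holds:
\begin{enumerate}
\item $T_y$ has a branch $b\leq g_y$.
\item For every $\gamma\in K$, we have $f(y,x)\mathrel{\linf}f(y,x+\gamma)$ for comeager many $x\in G$.
\end{enumerate}
If $T$ is computable in $p$ and $f$ is $\Delta^1_1(p)$, then $y\mapsto g_y$ is $\Delta^1_1(p)$, uniformly in an index for $f$.
\end{prop}

\begin{proof}
Define
\[\rho_y(x,x')=\sup_n|f(y,x)(n)-f(y,x')(n)|.\]
This is a pseudometric with values in $[0,\infty]$, and it is finite whenever $x+x'\in H_{T_y}$.

\medskip
\textbf{Step 1.} We define $g_y$. For basic open $O\subseteq G$, $s\in\om^{<\om}$ and $n\in\om$, call $(O,s,n)$ \emph{$k$-good for $y$} if
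\[\rho_y(x,x+u_{T_y}(k,a))\leq n\quad\text{for comeager many }(x,a)\in O\times[s].\]
The left side is a finite-valued Borel function of $(x,a)$. By the Baire category theorem, every nonempty open subset of $G$ therefore contains the first component of a $k$-good triple.

Fix a computable enumeration of all triples, and put $O_{-1}=G$. Recursively let $(O_k,s_k,n_k)$ be the first $k$-good triple for $y$ with $O_k\subseteq O_{k-1}$. Set
\[g_y(k)=\|s_k\|.\]
Fact \ref{fact:category} gives the asserted definability of $y\mapsto g_y$.

\medskip
\textbf{Step 2.} Fix $y$, and write $S=T_y$, $u=u_S$ and $\rho=\rho_y$. Choose a dense $G_\delta$ set $C\subseteq G$ on which $x\mapsto f(y,x)$ is continuous. On $C\times C$, the function $\rho$ is a supremum of continuous functions, so it is lower semicontinuous.

\begin{claim}\label{claim:bound}
If $x\in O_k$, $a\in[s_k]$, and both $x$ and $x+u(k,a)$ lie in $C$, then $\rho(x,x+u(k,a))\leq n_k$.
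\end{claim}

\begin{proof}
The map $(x',a')\mapsto(x'+u(k,a'),a')$ is a homeomorphism of $G\times\Baire$. Hence comeager many $(x',a')\in O_k\times[s_k]$ satisfy
\[x'\in C,\qquad x'+u(k,a')\in C,\qquad\rho(x',x'+u(k,a'))\leq n_k.\]
Let such pairs converge to $(x,a)$, and apply lower semicontinuity.
\end{proof}

\textbf{Step 3.} Assume that (1) fails, and let $\gamma\in K$. By K\"onig's lemma, there is $r\geq1$ such that no $t\in S$ of length $r$ satisfies $t\leq g_y\upto r$. Choose $d\geq\max_{k<r}|s_k|$ so large that membership in $O_{r-1}$ depends only on the coordinates $e\leq d$. Extend each $s_k$, for $k<r$, by zeros to a string $\sigma_k$ of length $d$. Since $\|\sigma_k\|=g_y(k)$, the instructions
\[\iota_j=\bigl(\sigma_0,\dots,\sigma_{r-1};\ \langle\gamma(d+1),\dots,\gamma(d+j)\rangle\bigr)\qquad(j\geq1)\]
are all $S$-active. Put
\[a_{k,j}=\sigma_k\fr\code{\iota_j}\fr0^\om,\qquad c_k=\sigma_k\fr0^\om,\]
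and define the following elements of $H_S$:
\[\delta_{k,j}=u(k,a_{k,j})+u(k,c_k),\qquad h_j=\sum_{k<r}\delta_{k,j}.\]
Each $\delta_{k,j}$ vanishes in the coordinates $e\leq d$. Translation by it therefore preserves $O_{r-1}$.

\begin{claim}\label{claim:limit}
The sequence $(h_j)$ converges to some $h\in\gamma+H_S$.
\end{claim}

\begin{proof}
Let $h'=\sum_{k<r}u(k,c_k)\in H_S$. If $e=d+1+i$ with $i<j$, the nodes $(k,a_{k,j}\upto e)$, for $k<r$, form the active block $\beta(\iota_j,i)$. By \eqref{eq:block}, $h_j(e)=\gamma(e)+h'(e)$. Thus $h_j\to h$, where $h(e)=0$ for $e\leq d$ and $h(e)=\gamma(e)+h'(e)$ for $e>d$. The element $h+\gamma+h'$ has finite support, so it belongs to $Z\subseteq H_S$.
\end{proof}

Let $\Lambda$ be the countable subgroup generated by $h$ and all the elements $u(k,a_{k,j})$ and $u(k,c_k)$. Comeager many $x\in O_{r-1}$ satisfy $x+\Lambda\subseteq C$. Take such an $x$, fix $j$, and define
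\[x_0=x,\qquad x_{k+1}=x_k+\delta_{k,j}\quad(k<r).\]
Both $x_k$ and $x_{k+1}$ belong to $O_{r-1}\subseteq O_k$, and
\[x_k+u(k,a_{k,j})=x_{k+1}+u(k,c_k).\]
All these elements lie in $C$, and $a_{k,j},c_k\in[s_k]$. Two applications of Claim \ref{claim:bound} give $\rho(x_k,x_{k+1})\leq2n_k$. Consequently,
\[\rho(x,x+h_j)\leq2\sum_{k<r}n_k.\]
The bound does not depend on $j$. Since $x+h\in C$, lower semicontinuity gives $\rho(x,x+h)<\infty$. By Claim \ref{claim:limit}, $\rho(x+h,x+\gamma)<\infty$ as well.

We have shown that $\{x:\rho(x,x+\gamma)<\infty\}$ is comeager in $O_{r-1}$. This set is invariant under translation by $H_S$, and in particular by the countable dense group of finitely supported elements. It is therefore comeager in $G$, which is (2).
\end{proof}

\subsection{Translation}

\begin{theorem}\label{thm:translation}
Let $F$ be an equivalence relation on a Polish space with $E_1\not\leq_BF$. For a tree $T$ on $\om\times\om$, the following are equivalent:
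\begin{enumerate}
\item $T$ has a Borel selector.
\item $E_T\leq_B\linf$.
\item $E_T\leq_B\linf^\om\times F$.
\end{enumerate}
Moreover, if $T$ is computable in $p$ and $E_T$ has a $\Delta^1_1(p)$ reduction to $\linf^\om$, then $T$ has a $\Delta^1_1(p)$ selector.
\end{theorem}

\begin{proof}
Proposition \ref{prop:positive} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate.

Assume (3), and write the reduction as $((f^i)_{i\in\om},f^F)$. Each $f^i$ is a homomorphism to $\linf$. Let $g^i_y$ be obtained from it by Proposition \ref{prop:negative}. We show that for every $y$ there is an $i$ such that $T_y$ has a branch below $g^i_y$.

Suppose that this fails for $y$. Then alternative (2) of Proposition \ref{prop:negative} holds for every $f^i$. By the Kuratowski--Ulam theorem, there is $x\in G$ such that
\[C=\{\gamma\in K:f^i(y,x)\mathrel{\linf}f^i(y,x+\gamma)\text{ for all }i\}\]
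is comeager in $K$. For $\gamma,\gamma'\in C$, the $\linf^\om$-components of the images of $(y,x+\gamma)$ and $(y,x+\gamma')$ are equivalent. Hence, by Lemma \ref{lem:Fsigma},
\[f^F(y,x+\gamma)\mathrel{F}f^F(y,x+\gamma')\iff\gamma+\gamma'\in H_{T_y}\cap K=D.\]
Observation \ref{obs:E1} now gives $E_1\leq_BF$, a contradiction.

Given $y$, take the least $i$ for which the finitely branching tree
\[\{t\in T_y:t\leq g^i_y\upto|t|\}\]
is infinite, and let $z(y)$ be its leftmost branch. This defines $z(y)$ arithmetically from $T$, $y$ and $(g^i_y)_{i\in\om}$. So $z$ is a Borel selector. For the last assertion, take $F$ to be the relation on a one-point space and use the effective part of Proposition \ref{prop:negative}.
\end{proof}

\section{Completeness and non-effectivity}

\subsection{Main results}
We code $F_\sigma$ subsets of $\Baire\times\Baire$ by sequences of trees. We regard $E_T$ as a relation on $\Baire$ through a computable homeomorphism.

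\begin{theorem}[Completeness]\label{thm:complete}
The set of codes of $F_\sigma$ equivalence relations on $\Baire$ that are Borel reducible to $\linf$ is $\bSig^1_2$-complete.

The same holds with $\linf$ replaced by any Borel equivalence relation $R$ such that
\[\linf\leq_BR\leq_B\linf^\om\times F\]
for some equivalence relation $F$ on a Polish space with $E_1\not\leq_BF$.
\end{theorem}

By Fact \ref{fact:KL}, $F$ may be any orbit equivalence relation. Thus the theorem covers $\linf^\om$, as well as the product of $\linf$ with $\R^\om/c_0$ or with any Borel isomorphism relation of countable structures. As in \cite{TV}, completeness excludes a dichotomy of the usual form.

\begin{cor}[No basis]\label{cor:basis}
Let $\mathcal{B}$ be a $\bSig^1_2$ set of codes of Borel equivalence relations, none of which is essentially $K_\sigma$. For example, $\mathcal B$ may be countable. Then some $F_\sigma$ equivalence relation is not essentially $K_\sigma$ and admits no Borel reduction from a member of $\mathcal{B}$.
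\end{cor}

Next we answer the effectivity problem.

\begin{theorem}[Non-effectivity]\label{thm:effective}\
\begin{enumerate}
\item There is a $\Sigma^0_2$ subgroup of $G$ whose coset relation is Borel reducible to $\linf$, but has no $\Delta^1_1$ reduction even to $\linf^\om$.
\item For every $\Delta^1_2$ real $q$, there is a $\Sigma^0_2$ equivalence relation $E\leq_B\linf$ such that $q\in\Delta^1_1(p)$ whenever $E$ has a $\Delta^1_1(p)$ reduction to $\linf^\om$.
\end{enumerate}
\end{theorem}

Item (2) is optimal. The codes of Borel reductions of a $\Delta^1_1$ equivalence relation to $\linf$ form a $\Pi^1_1$ set. If this set is nonempty, it has a $\Delta^1_2$ member by the Kondo--Addison theorem \cite[Section 4E]{Mos}.

Finally, the essentially $K_\sigma$ relations are not closed under smooth disjoint unions.

\begin{theorem}[Non-uniformity]\label{thm:union}
There is a tree $T$ such that the restriction of $E_T$ to each invariant set $\{y\}\times G$ is essentially $K_\sigma$, and $E_T$ has a $\sigma(\bSig^1_1)$-measurable reduction to $\linf$, but $E_T\not\leq_B\linf^\om$.
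\end{theorem}

\subsection{Auxiliary tools}
Let $\prec$ be a linear order on a subset of $\om$, computable in a real $q$. A \emph{jump hierarchy along $\prec$ over $q$} is a sequence $J=(J_i)_{i\in\om}$ such that
\[J_i=\Bigl(q\oplus\bigoplus_{j\prec i}J_j\Bigr)'\]
for $i$ in the field of $\prec$, and $J_i=\emptyset$ otherwise. If $\prec$ is a well-order, there is exactly one such hierarchy.

\begin{fact}[Enderton--Putnam \cite{EP}, relativized]\label{fact:EP}
If $(q\oplus X_{n+1})'\leq_TX_n$ for all $n$, then $X_0$ computes every $\Delta^1_1(q)$ real.
\end{fact}

Consequently, a jump hierarchy over $q$ along an ill-founded order is never $\Delta^1_1(q)$, since it would then compute its own jump.

The next lemma is an effective form of the theorem in \cite[Section 5]{AK} that the existence of a Borel selector is $\bSig^1_2$-complete. We include a proof because we need its second clause.

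\begin{lemma}\label{lem:AK}
For every $\Pi^1_1$ set $P\subseteq\Baire\times\Baire$, there is a computable assignment $\alpha\mapsto T^\alpha$ of trees on $\om\times\om$ such that:
\begin{enumerate}
\item If $P(\alpha,\eta)$ holds for some $\eta$, then $T^\alpha$ has a Borel selector.
\item If $T^\alpha$ has a $\Delta^1_1(p)$ selector, then $P(\alpha,\eta)$ holds for some $\eta\in\Delta^1_1(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using Kleene--Brouwer orders, choose linear orders $\prec_{\alpha,\eta}$, uniformly computable in $(\alpha,\eta)$, which are well-founded exactly when $P(\alpha,\eta)$ holds. The statement that $J$ is a jump hierarchy along $\prec_{\alpha,\eta}$ over $\alpha\oplus\eta\oplus y$ is $\Pi^0_2$. Write it as $\forall m\,\exists n\,\theta(\alpha,\eta,y,J,m,n)$, with $\theta$ computable. Choose $T^\alpha$, computably in $\alpha$, so that
\[(y,\langle\eta,J,\tau\rangle)\in[T^\alpha]\iff\forall m\ \theta(\alpha,\eta,y,J,m,\tau(m)).\]

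For (1), fix $\eta$ with $P(\alpha,\eta)$. To each $y$ assign $\eta$, the unique hierarchy $J$, and the pointwise least $\tau$. This function has a Borel graph, so it is a Borel selector.

For (2), evaluate the selector at $y=p$. We obtain $\eta,J\in\Delta^1_1(p)$ such that $J$ is a jump hierarchy along $\prec_{\alpha,\eta}$ over $\alpha\oplus\eta\oplus p$. By the consequence of Fact \ref{fact:EP} noted above, this order is well-founded.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Being an equivalence relation is $\bPi^1_1$ in the code. So is the assertion that a given real codes a Borel reduction to $R$. Hence the set in question is $\bSig^1_2$.

Choose a $\Pi^1_1$ set $P$ whose projection $A=\{\alpha:\exists\eta\,P(\alpha,\eta)\}$ is $\bSig^1_2$-complete. Every Borel function is $\Delta^1_1(p)$ for some $p$. Thus Lemma \ref{lem:AK} and Theorem \ref{thm:translation} give
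\[\alpha\in A\iff T^\alpha\text{ has a Borel selector}\iff E_{T^\alpha}\leq_BR.\]
An $F_\sigma$ code for $E_{T^\alpha}$ is computable from $\alpha$, which gives the required continuous reduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:basis}]
Suppose not, and keep the preceding notation. Then $\alpha\notin A$ if and only if some member of $\mathcal{B}$ is Borel reducible to $E_{T^\alpha}$. This condition is $\bSig^1_2$, contradicting the $\bSig^1_2$-completeness of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
(1) By Kleene's theorem \cite[Section 4D]{Mos}, there is a computable ill-founded tree with no $\Delta^1_1$ branch. Let $T$ consist of the pairs $(s,t)$ with $|s|=|t|$ and $t$ in this tree. Then $S=T_y$ is computable and does not depend on $y$. The subgroup $H_S$ is $\Sigma^0_2$. Since $T$ has a constant selector, Proposition \ref{prop:positive} shows that its coset relation is Borel reducible to $\linf$.

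Suppose that the coset relation had a $\Delta^1_1$ reduction to $\linf^\om$. Adding one component that lists the functions $N\cdot\mathbf{1}_{[s]}(y)$ would give a $\Delta^1_1$ reduction of $E_T$ to $\linf^\om$. By Theorem \ref{thm:translation}, $T$ would have a $\Delta^1_1$ selector. Its value at $0^\om$ would be a $\Delta^1_1$ branch of $S$, which is impossible.

(2) The singleton $\{q\}$ is $\Sigma^1_2$. Hence there is a nonempty $\Pi^1_1$ set $Q$ all of whose members have the form $q\oplus q_1$ for some real $q_1$. Apply Lemma \ref{lem:AK} to $P=\Baire\times Q$, and let $E=E_{T^\alpha}$ for $\alpha=0^\om$. Then $E$ is $\Sigma^0_2$ and $E\leq_B\linf$. By Theorem \ref{thm:translation}, a $\Delta^1_1(p)$ reduction of $E$ to $\linf^\om$ yields a $\Delta^1_1(p)$ selector. Lemma \ref{lem:AK} then gives a $\Delta^1_1(p)$ member of $Q$, so $q\in\Delta^1_1(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
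There is a closed subset of $\Baire\times\Baire$ with all vertical sections nonempty and with no Borel uniformization \cite[18.17]{Kec}. Write it as $[T]$. By Theorem \ref{thm:translation}, $E_T\not\leq_B\linf^\om$. The Jankov--von Neumann theorem \cite[18.1]{Kec} gives a $\sigma(\bSig^1_1)$-measurable selector $z$. The reduction $(y,x)\mapsto\Phi(y,z(y),x)$ of Proposition \ref{prop:positive} is then $\sigma(\bSig^1_1)$-measurable, and it is Borel in $x$ for each fixed $y$.
\end{proof}

\begin{question}
Is Borel reducibility to $R$ a $\bSig^1_2$-complete property for every Borel equivalence relation $R$ with $\linf\leq_BR$? Is it $\bSig^1_2$-complete for $R=E_1$?
\end{question}

\end{document}
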